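\documentclass[a4paper,11pt]{article}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\hc}{\hh_{\cc}}
\newcommand{\ui}{\imath}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tur\'an's inequality and the derivative of quaternionic polynomials with restricted zeros}
\author{Claude}
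\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the question whether Tur\'an's inequality $\|P'\|\ge\frac n2\|P\|$ holds for all quaternionic polynomials of degree $n$ with zeros in the closed unit ball. It fails for every $n\ge3$, and the best constant that can replace $\frac n2$ is $\frac2\pi(\log n-\log\log n)+O(1)$. The proofs use the extreme values of the modulus on spheres of conjugate quaternions. The same method gives asymptotically sharp quaternionic versions of two other classical theorems. The best constant in the Erd\H os--Lax inequality lies between $n-1$ and $n-\frac18$. The critical points of the polynomials of degree $n$ with zeros in the closed unit ball reach, and do not exceed, a distance $n/(\log n+O(1))$ from the origin.
\medskip

\noindent\emph{2020 MSC:} Primary 30G35; Secondary 41A17, 30C10, 30C15.

\medskip

\noindent\emph{Keywords:} Quaternionic polynomials, Tur\'an inequality, Erd\H os--Lax inequality, Gauss--Lucas theorem, Almansi decomposition.
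\end{abstract}

\section{Introduction}

The purpose of this paper is to find the correct form of \emph{Tur\'an's inequality} for quaternionic polynomials. Let us first recall the complex case. If $p$ is a complex polynomial of degree $n$ and $\|p\|$ is its maximum modulus on the unit circle, then $\|p'\|\le n\|p\|$ by Bernstein's inequality. Tur\'an \cite{Turan} proved that when all the zeros of $p$ lie in the closed unit disc there is a lower bound of the same order:
\begin{equation}\label{eq:turan}
\|p'\|\ge\tfrac n2\,\|p\|.
\end{equation}
When $p$ has no zeros in the open disc, the opposite inequality $\|p'\|\le\frac n2\|p\|$ holds, as conjectured by Erd\H os and proved by Lax \cite{Lax}. Both results are closely related to the Gauss--Lucas theorem, by which a disc containing the zeros of $p$ also contains those of $p'$. See \cite{RS} for an account of the classical theory.

Polynomials $P(x)=\sum_{\nu=0}^nx^\nu a_\nu$ with quaternionic coefficients are the basic examples of the \emph{slice-regular functions} of Gentili and Struppa \cite{GS,GSS}. Let $\B$ be the open unit ball of $\hh$, let $\|P\|=\max_{|x|=1}|P(x)|$ and let $P'(x)=\sum_\nu \nu x^{\nu-1}a_\nu$. Gal and Sabadini \cite{GalSab} showed that Bernstein's inequality remains valid, while the Erd\H os--Lax inequality fails in degree two. Further results in this direction are due to Xu \cite{Xu} and Perotti \cite{PerottiBernstein}. Inequality \eqref{eq:turan} has been proved for all quaternionic polynomials of degree $n\le2$ with zeros in $\overline\B$, and for some subclasses in every degree: see the monograph of Gal and Sabadini \cite{GalSabBook} and the paper of Coroianu and Gal \cite{CoroianuGal}. These works leave the general case $n\ge3$ open, and we know of no later solution.

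We determine the degrees in which \eqref{eq:turan} holds, and we find the best constant up to a bounded additive error. Set
\[
T_n:=\inf\big\{\|P'\|/\|P\| : \deg P=n,\ \text{all the zeros of $P$ lie in }\overline\B\big\}.
\]
Then $T_n=n/2$ if and only if $n\le2$ (Theorem \ref{teo:degrees}). Even the linear growth is lost: we prove (Theorem \ref{teo:turan}) that
\begin{equation}\label{eq:main}
T_n=\frac2\pi\,(\log n-\log\log n)+O(1).
\end{equation}

Our argument has some resemblance to the idea on which Perotti \cite{Wirtinger} based his construction of the quaternionic Wirtinger operators. The \emph{Almansi-type}, or \emph{zonal}, \emph{decomposition} $f=h_1-\overline xh_2$ \cite{AlmansiH,Binosi} confines the dependence of $f$ on the imaginary unit to one linear factor, and non-commuting variables can then be treated one after another. Our purposes are metric, and we need neither the harmonicity of $h_1,h_2$ nor the higher order operators of \cite{Wirtinger}. We use the fact that the zeros of a monic polynomial $P$ prescribe the \emph{product} of the maximum and the minimum of $|P|$ on each sphere of conjugate quaternions. On the real axis the spheres collapse to points, and there Tur\'an's estimate survives. Away from the axis the maximum can be much larger than the minimum, and the estimate propagates only at the rate permitted by the harmonic measure of a half-disc. This is the origin of the logarithm and of the constant $2/\pi$ in \eqref{eq:main}.

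The method also applies to the other two classical theorems. Let
\begin{align*}
E_n&:=\sup\big\{\|P'\|/\|P\| : \deg P=n,\ P\text{ has no zeros in }\B\big\},\\
R_n&:=\sup\big\{|x| : P'(x)=0,\ \deg P=n,\ \text{all the zeros of $P$ lie in }\overline\B\big\}.
\end{align*}
The complex analogues of these constants are $n/2$ and $1$. The example of \cite{GalSab} shows that $E_2>1$. Ghiloni and Perotti \cite{GaussLucas} proved that the natural quaternionic reformulation of the Gauss--Lucas theorem holds only in degree two, and they replaced it with a different inclusion. To our knowledge, the asymptotic size of $E_n$ and $R_n$ has not been determined. We prove (Theorems \ref{teo:lax} and \ref{teo:lucas}) that for every $n\ge2$
\[
n-1<E_n\le n-\frac18\qquad\text{and}\qquad \frac{n}{\log n+2}-1<R_n\le\frac{n+3}{\log n}+1 .
\]

The paper is organized as follows. Section \ref{sec:pre} recalls the facts we need about stem functions and the zonal decomposition. In Section \ref{sec:spheres} we compute the extreme values of the modulus on a sphere, and we introduce a family of polynomials whose norm is easy to estimate. Section \ref{sec:turan} deals with Tur\'an's inequality. Subsection \ref{sec:degrees} gives counterexamples in every degree $n\ge3$, Subsection \ref{sec:lower} proves a lower bound valid for all polynomials with zeros in $\overline\B$, and Subsection \ref{sec:upper} constructs polynomials which attain it up to an additive constant. Sections \ref{sec:lax} and \ref{sec:lucas} contain the estimates of $E_n$ and $R_n$.

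\section{Preliminaries}\label{sec:pre}

\subsection{Polynomials and stem functions}

We refer to \cite{AIM,GSS} for the material of this subsection. Let $\s=\{I\in\hh: I^2=-1\}$, let $\cc_I=\rr+I\rr$ for $I\in\s$, and let $\langle\,,\rangle$ be the Euclidean scalar product of $\hh$. We write the elements of $\hc=\hh\otimes_\rr\cc$ as $w=a+\ui b$, with $a,b\in\hh$, and we identify $\cc$ with the centre $\rr+\ui\rr$. The complex unit $\ui$ is thus distinct from the quaternionic units $i,j,k$. If $w=w_0+w_1i+w_2j+w_3k$ with $w_l\in\cc$, we set
\[
\Sc(w)=w_0,\qquad w^c=2w_0-w,\qquad |w|^2=\sum_{l=0}^3|w_l|^2,\qquad N(w)=ww^c=\sum_{l=0}^3w_l^2.
\]
Then $|w|^2=|a|^2+|b|^2$ and $N(w)=|a|^2-|b|^2+2\ui\langle a,b\rangle$. The function $N$ is multiplicative, $\Sc(vw)=\Sc(wv)$, and $w^{-1}=w^c/N(w)$ when $N(w)\ne0$.

The \emph{stem function} of $P(x)=\sum_{\nu=0}^nx^\nu a_\nu$ is the polynomial $F:\cc\to\hc$ given by $F(z)=\sum_{\nu=0}^nz^\nu a_\nu$. For $z=\alpha+\ui\beta$, let $\s_z=\alpha+\beta\s$. If $F(z)=a+\ui b$, then
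\begin{equation}\label{eq:stem}
P(\alpha+I\beta)=a+Ib\quad\text{for every }I\in\s.
\end{equation}
The stem function of $P'$ is $F'$. The product of stem functions induces the \emph{slice product} $P\cdot Q$, which satisfies the Leibniz rule. It vanishes at the zeros of $P$, and at the other points
\begin{equation}\label{eq:product}
(P\cdot Q)(x)=P(x)\,Q\big(P(x)^{-1}xP(x)\big).
\end{equation}
Every monic polynomial of degree $n$ can be written as $(x-y_1)\cdot\ldots\cdot(x-y_n)$, with $y_1,\ldots,y_n\in\hh$.

If $\deg P=n$, the \emph{normal polynomial} $N_P(z):=N(F(z))$ has real coefficients and degree $2n$. Its leading coefficient is $|a_n|^2$, and $N_P(t)=|P(t)|^2$ for $t\in\rr$.

For each $I\in\s$, left multiplication makes $\hh$ a Hermitian space over $\cc_I$, with product $\langle v,u\rangle_I=\langle v,u\rangle+I\langle v,Iu\rangle$. The restriction of $P$ to $\cc_I$ is a complex polynomial with values in this space. The maximum principle, applied to $P(x)$ and to $x^nP(x^{-1})$, gives
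\begin{equation}\label{eq:max}
|P(x)|\le\max\{1,|x|\}^n\,\|P\|\quad\text{for every }x\in\hh.
\end{equation}

\subsection{The zonal decomposition}

A function on $\hh$ is \emph{zonal} if it is constant on every sphere $\s_z$. The \emph{spherical derivative} $P'_s(x)=\frac12\IM(x)^{-1}(P(x)-P(\overline x))$ of a polynomial extends to a zonal function on $\hh$.

\begin{theorem}[Zonal decomposition \cite{AlmansiH,Wirtinger}]\label{teo:almansi}
For every polynomial $P$, the functions $h_1=(xP)'_s$ and $h_2=P'_s$ are zonal and harmonic on $\hh$, and $P(x)=h_1(x)-\overline x\,h_2(x)$.
\end{theorem}

\section{The modulus of a polynomial on the spheres $\s_z$}\label{sec:spheres}

\begin{definition}
For $w=a+\ui b\in\hc$, let $M(w):=\max_{I\in\s}|a+Ib|$ and $m(w):=\min_{I\in\s}|a+Ib|$.
\end{definition}

By \eqref{eq:stem}, $M(F(z))$ and $m(F(z))$ are the maximum and the minimum of $|P|$ on $\s_z$. In particular,
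\begin{equation}\label{eq:norm}
\|P\|=\max_{0\le\theta\le\pi}M\big(F(e^{\ui\theta})\big).
\end{equation}
The next proposition and its corollary are known in other forms (compare \cite{DGS,GMP,AIM}). We derive them from Theorem \ref{teo:almansi} in the form that we need.

\begin{proposition}\label{pro:Mm}
For every $w\in\hc$,
\begin{equation}\label{eq:Mm}
M(w)^2+m(w)^2=2|w|^2\quad\text{and}\quad M(w)\,m(w)=|N(w)|.
\end{equation}
Consequently,
\begin{equation}\label{eq:M}
M(w)^2=|w|^2+\sqrt{|w|^4-|N(w)|^2}.
\end{equation}
\end{proposition}
\begin{proof}
Write $w=a+\ui b=F(z)$ for some polynomial $P$ and some $z=\alpha+\ui\beta$; for instance, take $P=a+xb$ and $z=\ui$. The zonal components $h_1,h_2$ of $P$ are constant on $\s_z$, and $a=h_1-\alpha h_2$, $b=\beta h_2$ there. Therefore
\[
|P(x)|^2=|h_1-\overline xh_2|^2=|w|^2+2\langle \IM(x),h_1\overline h_2\rangle\quad\text{for }x\in\s_z.
\]
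The extreme values of this function are $|w|^2\pm2\gamma$, where $\gamma=|\beta\IM(h_1\overline h_2)|=|\IM(a\overline b)|$. Their sum is $2|w|^2$. Since $\gamma^2=|a|^2|b|^2-\langle a,b\rangle^2$, their product is
\[
(|a|^2-|b|^2)^2+4\langle a,b\rangle^2=|N(w)|^2.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:norm}
The following properties hold.
\begin{itemize}
\item[(i)] A polynomial $P$ has a zero on $\s_z$ if and only if $N_P(z)=0$.
\item[(ii)] $M$ is a norm on the complex vector space $\hc$, and $|\Sc(w)|\le M(w)$.
\item[(iii)] $M(vw)\le M(v)M(w)$ for all $v,w\in\hc$, and $\|P\cdot Q\|\le\|P\|\,\|Q\|$ for all polynomials $P,Q$.
\item[(iv)] If $N(w)\ne0$, then $M(w^{-1})=1/m(w)$.
\end{itemize}
\end{corollary}
\begin{proof}
Point (i) follows from the second equality in \eqref{eq:Mm}. The triangle inequality for $M$ is clear from the definition. Formula \eqref{eq:M} shows that $M(\lambda w)=|\lambda|M(w)$ for $\lambda\in\cc$, that $M(w)\ge|w|\ge|\Sc(w)|$ and that $M(w^c)=M(w)$. This proves (ii), and it gives $M(w^{-1})=M(w)/|N(w)|=1/m(w)$. Point (iii) follows from \eqref{eq:product}, because conjugation by a nonzero quaternion preserves every sphere $\s_z$.
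\end{proof}

We now introduce polynomials for which the two extreme values can be made very different. Let
\[
e_\pm:=\tfrac12(j\mp\ui k)\in\hc.
\]
For a function $p$ of a complex variable, set $p^*(z)=\overline{p(\overline z)}$. If $c=A+\ui B$ with $A,B\in\rr$, then $ce_++\overline ce_-=Aj+Bk\in\hh$. So the following definition is well posed.

\begin{definition}
Let $r$ be a polynomial with real coefficients and $p$ one with complex coefficients. We denote by $P_{r,p}$ the quaternionic polynomial whose stem function is $r+pe_++p^*e_-$.
\end{definition}

The derivative of $P_{r,p}$ is $P_{r',p'}$. For $s,t\ge0$, let
\[
\Phi(s,t):=\tfrac12\big(s+\sqrt{s^2+4t^2}\big).
\]
This function is positively homogeneous and increasing in each variable, and it satisfies
\begin{equation}\label{eq:Phi}
\Phi(s+s',t+t')\le\Phi(s,t)+s'+t',\qquad \Phi(\sin^2\theta,|\cos\theta|)=1.
\end{equation}

\begin{proposition}\label{pro:Prp}
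Let $F$ be the stem function of $P=P_{r,p}$. Then
\begin{equation}\label{eq:Nrp}
N_P=r^2+pp^*,\qquad 2|F|^2=2|r|^2+|p|^2+|p^*|^2,
\end{equation}
and at every point of $\cc$
\begin{equation}\label{eq:Mrp}
\big|M(F)-\Phi(|p|,|r|)\big|\le|p^*|.
\end{equation}
\end{proposition}
\begin{proof}
The components of $F$ are $r$, $0$, $\frac12(p+p^*)$ and $\frac1{2\ui}(p-p^*)$, which gives \eqref{eq:Nrp}. The element $w=r+pe_+$ has $N(w)=r^2$ and $2|w|^2=2|r|^2+|p|^2$. By \eqref{eq:Mm}, $M(w)m(w)=|r|^2$ and $M(w)-m(w)=|p|$. Hence $M(w)=\Phi(|p|,|r|)$. Since $M(e_-)=1$ by \eqref{eq:M}, the triangle inequality gives \eqref{eq:Mrp}.
\end{proof}

We will use twice the complex polynomial
\begin{equation}\label{eq:b}
b(z):=\Big(\frac{1-\ui z}2\Big)^2,\qquad\text{for which}\quad b(z)b^*(z)=\Big(\frac{1+z^2}4\Big)^2.
\end{equation}
On the unit circle, $|b|+|b^*|=1$ and $|b'|\le1$. Moreover, $b(\ui)=\ui b'(\ui)=1$, and $b^*$ has a double zero at $\ui$.

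\section{Tur\'an's inequality}\label{sec:turan}

By Corollary \ref{cor:norm}(i), the zeros of $P$ lie in $\overline\B$ if and only if the zeros of $N_P$ lie in the closed unit disc. In this case $|a_0|\le|a_n|$, because the product of the zeros of $N_P$ is $|a_0|^2/|a_n|^2$.

\subsection{The degrees in which the inequality holds}\label{sec:degrees}

\begin{example}\label{ex:cubic}
Consider the cubic polynomial
\[
Q(x)=1-x^2+2xi+(x+x^3)j.
\]
Its normal polynomial is $(1-z^2)^2+4z^2+z^2(1+z^2)^2=(1+z^2)^3$, so the zeros of $Q$ lie on $\s$. On the unit circle its stem function $F$ satisfies
\[
|F|^2=|1-z^2|^2+4+|1+z^2|^2=8.
\]
By \eqref{eq:Mm}, $\|Q\|\le4$. Since $Q(-i)=4$, we get $\|Q\|=4$.

The derivative is $Q'(x)=-2x+2i+(1+3x^2)j$, and $N_{Q'}(z)=5+10z^2+9z^4$. If $z=e^{\ui\theta}$ and $t=\cos2\theta$, then
\[
|F'(z)|^2=18+6t,\qquad |N_{Q'}(z)|^2=116+280t+180t^2.
\]
Formula \eqref{eq:M} gives
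\[
M(F'(z))^2=18+6t+\sqrt{208-64t-144t^2}.
\]
This number is less than $36$ for every $t\in[-1,1]$, because
\[
(18-6t)^2-(208-64t-144t^2)=180t^2-152t+116>0.
\]
Therefore $\|Q'\|<6=\frac32\|Q\|$.
\end{example}

\begin{theorem}\label{teo:degrees}
If $n=1$ or $n=2$, then $T_n=n/2$. If $n\ge3$, then $T_n<n/2$, and Tur\'an's inequality fails for a polynomial of degree $n$ with all its zeros on the unit sphere.
\end{theorem}
\begin{proof}
The first statement is known \cite{GalSabBook,CoroianuGal}, and we include its short proof. The polynomial $(x+1)^n$ shows that $T_n\le n/2$. If the zeros of $P$ lie in $\overline\B$, then $\|P\|\le2|a_1|=2\|P'\|$ for $n=1$, and $\|P\|\le2|a_2|+|a_1|=\|P'\|$ for $n=2$.

Let $n\ge3$. The polynomial $L(x)=1+xi$ satisfies $\|L\|=L(-i)=2$, $\|L'\|=1$ and $N_L=1+z^2$. Let $P=L\cdot\ldots\cdot L\cdot Q$, with $n-3$ factors $L$ and with $Q$ as in Example \ref{ex:cubic}. Then $N_P=(1+z^2)^n$, and \eqref{eq:product} gives $P(-i)=2^{n-3}Q(-i)=2^{n-1}$. By the Leibniz rule and Corollary \ref{cor:norm}(iii),
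\[
\|P'\|\le(n-3)2^{n-4}\|Q\|+2^{n-3}\|Q'\|<n\,2^{n-2}\le\tfrac n2\|P\|.\qedhere
\]
\end{proof}

\subsection{A lower bound for the derivative}\label{sec:lower}

On the real axis, $|P|^2=N_P$. We can therefore apply Tur\'an's logarithmic derivative argument to the normal polynomial.

\begin{proposition}\label{pro:diameter}
Let $P$ have degree $n\ge1$ and all its zeros in $\overline\B$. Then
\[
|P(s)|\le\tfrac2n\|P'\|\quad\text{for every }s\in[-1,1].
\]
\end{proposition}
\begin{proof}
Let $\zeta_1,\ldots,\zeta_{2n}$ be the zeros of $N_P$, and let $t$ be real with $|t|>1$. Since $|\zeta_\nu/t|<1$,
\[
\frac{2t\langle P(t),P'(t)\rangle}{|P(t)|^2}=\frac{tN_P'(t)}{N_P(t)}=\sum_{\nu=1}^{2n}\RE\frac1{1-\zeta_\nu/t}\ge n.
\]
Together with \eqref{eq:max} applied to $P'$, this gives
\begin{equation}\label{eq:outside}
n|P(t)|\le2|t|\,|P'(t)|\le2|t|^n\|P'\|.
\end{equation}
Now let $s$ be real with $0<|s|<1$, and let $t=1/s$. For $|\zeta|\le1$ we have $|s-\zeta|\le|1-s\zeta|=|s|\,|t-\zeta|$. Multiplying over the zeros of $N_P$, we obtain $|P(s)|\le|s|^n|P(t)|$. The statement follows from \eqref{eq:outside} and from continuity at $s=0,\pm1$.
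\end{proof}

\begin{theorem}[Quaternionic Tur\'an inequality]\label{teo:lower}
Let $P$ have degree $n\ge1$ and all its zeros in $\overline\B$. Then the ratio $T=\|P'\|/\|P\|$ satisfies
\begin{equation}\label{eq:lower}
T\,e^{\pi T/2}\ge\frac n2.
\end{equation}
\end{theorem}
\begin{proof}
We can assume that $\|P\|=1$ and that $\delta:=2T/n<1$, since otherwise \eqref{eq:lower} is immediate. Choose $x_0=e^{I\theta}$, with $I\in\s$ and $0\le\theta\le\pi$, such that $|P(x_0)|=1$. By Proposition \ref{pro:diameter}, $0<\theta<\pi$. Identify $\cc_I$ with $\cc$ and consider the complex polynomial
\[
\varphi(z)=\langle P(z),P(x_0)\rangle_I\qquad(z\in\cc_I).
\]
On the closed unit disc, $|\varphi|\le1$ and $|\varphi'|\le T$. Moreover, $\varphi(x_0)=1$, and $|\varphi|\le\delta$ on $[-1,1]$ by Proposition \ref{pro:diameter}.

The harmonic measure of the diameter in the upper half-disc is
\[
\omega(z)=1-\frac2\pi\arg\frac{1+z}{1-z}.
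\]
The two-constants theorem, that is, the maximum principle for the subharmonic function $\log|\varphi|-\omega\log\delta$, gives $|\varphi|\le\delta^{\omega}$ on the half-disc. For $0<\rho<1$ we get
\[
1-T(1-\rho)\le|\varphi(\rho x_0)|\le\delta^{\omega(\rho x_0)},\qquad\text{where}\quad
\omega(\rho x_0)=\frac2\pi\arctan\frac{1-\rho^2}{2\rho\sin\theta}.
\]
Comparing the terms of first order as $\rho\to1$, we obtain
\[
T\ge\frac2{\pi\sin\theta}\log\frac1\delta\ge\frac2\pi\log\frac n{2T},
\]
which is \eqref{eq:lower}.
\end{proof}

\subsection{The best constant}\label{sec:upper}

We now show that Theorem \ref{teo:lower} is sharp up to an additive constant. The polynomials we construct are modelled on the extremal function of the two-constants theorem.

\begin{theorem}\label{teo:turan}
Let $\mu_n$ be the positive solution of $\mu\, e^{\pi\mu/2}=n$. Then
\[
T_n\ge\mu_n-\tfrac2\pi\log2\quad\text{for every }n\ge1,\qquad\text{and}\qquad\limsup_{n\to\infty}\,(T_n-\mu_n)\le4.
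\]
In particular, $T_n=\frac2\pi(\log n-\log\log n)+O(1)$.
\end{theorem}
\begin{proof}
If $0<T<\mu_n-\frac2\pi\log2$, then $Te^{\pi T/2}<n/2$. So the first inequality follows from Theorem \ref{teo:lower}. The equation $\frac\pi2\mu_n=\log n-\log\mu_n$ gives $\mu_n\sim\frac2\pi\log n$, and then $\mu_n=\frac2\pi(\log n-\log\log n)+O(1)$. It remains to prove the upper bound. Let $n$ be large, and set
\[
\mu=\mu_n\ge1,\qquad \eps=e^{-\pi\mu/2}=\mu/n.
\]

We first construct a holomorphic model. Using the principal branch of the logarithm, define
\[
G(z)=\eps\exp\Big(-\ui\mu\log\frac{1+z}{1-z}\Big),\qquad \sigma(z)=\frac{1-z^2}2,\qquad g=\sigma^3G
\]
on the closed unit disc minus $\{\pm1\}$. Then $|G|\le1$ and $GG^*=\eps^2$. Moreover, $|G|=1$ on the open upper semicircle and $|G|=\eps^2$ on the open lower semicircle. In particular,
\begin{equation}\label{eq:g}
|g|\le1,\qquad |gg^*|\le\eps^2,\qquad |g(\ui)|=1.
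\end{equation}
From $\sigma G'=-\ui\mu G$ we get
\begin{equation}\label{eq:dg}
(\sigma^lG)'=-(lz+\ui\mu)\,\sigma^{l-1}G\quad\text{for }l\ge1.
\end{equation}

Next we replace $g$ with a polynomial. By \eqref{eq:dg}, $g'''$ is the product of $G$ and a fixed polynomial in $z$ and $\mu$, of degree three in $\mu$. Hence $|g'''|\le C\mu^3$ on the disc, where $C$ is an absolute constant. By Parseval's identity, the Taylor coefficients $g_\nu$ of $g$ satisfy $\sum_{\nu\ge3}\nu^6|g_\nu|^2=O(\mu^6)$. The Cauchy--Schwarz inequality gives
\[
\sum_{\nu\ge n-2}|g_\nu|=O(\mu^3n^{-5/2})=o(\eps^2),\qquad
\sum_{\nu\ge n-2}\nu|g_\nu|=O(\mu^3n^{-3/2})=o(\eps).
\]
In particular, $g$ and $g'$ extend continuously to the closed disc. Let $q(z)=\sum_{\nu=0}^{n-3}g_\nu z^\nu$. If $n$ is large enough, then
\begin{equation}\label{eq:q}
|q-g|\le\eps^2\quad\text{and}\quad|q'-g'|\le\eps\qquad\text{for }|z|\le1.
\end{equation}
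With $b$ as in \eqref{eq:b}, define
\[
r(z)=\eps\,z^{n-2}\,\frac{1+z^2}2,\qquad p=bq,\qquad P=P_{r,p}.
\]
Since $\deg p\le n-1$, the polynomial $P$ has degree $n$. Let $F$ be its stem function.

We show that the zeros of $P$ lie in $\overline\B$. By \eqref{eq:Nrp} and \eqref{eq:b},
\[
N_P(z)=\Big(\frac{1+z^2}4\Big)^2\big(4\eps^2z^{2n-4}+q(z)q^*(z)\big).
\]
On the unit circle, \eqref{eq:g} and \eqref{eq:q} give $|qq^*|\le\eps^2+2\eps^2+\eps^4<4\eps^2$. By Rouch\'e's theorem the second factor, which has degree $2n-4$, has all its zeros in the open unit disc. The claim follows from Corollary \ref{cor:norm}(i).

Finally, we estimate the two norms. Since $r(\ui)=p^*(\ui)=0$ and $b(\ui)=1$, formula \eqref{eq:Mrp} gives
\begin{equation}\label{eq:normP}
\|P\|\ge M(F(\ui))=|q(\ui)|\ge1-\eps^2.
\end{equation}
Let $z=e^{\ui\theta}\ne\pm1$. From $zr'(z)=\eps z^{n-1}\big((n-1)\cos\theta+\ui\sin\theta\big)$ and $n\eps=\mu$, we get
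\[
|r'(z)|\le\mu|\cos\theta|+\eps.
\]
Since $|\sigma(z)|=|\sin\theta|$, formula \eqref{eq:dg} gives $|g'(z)|\le(\mu+3)\sin^2\theta\,|G(z)|$. Therefore, by \eqref{eq:q},
\[
|p'(z)|\le|q(z)|+|q'(z)|\le(\mu\sin^2\theta+4)\,|G(z)|+2\eps.
\]
For $0<\theta<\pi$ we apply this inequality at $z$ and at $\overline z$, and we obtain
\[
|p'(z)|\le\mu\sin^2\theta+4+2\eps,\qquad |(p')^*(z)|\le(\mu+4)\eps^2+2\eps.
\]
Proposition \ref{pro:Prp}, applied to $P'=P_{r',p'}$, and \eqref{eq:Phi} now yield
\begin{align*}
M(F'(z))&\le\Phi\big(\mu\sin^2\theta,\mu|\cos\theta|\big)+(4+2\eps)+\eps+(\mu+4)\eps^2+2\eps\\
&=(\mu+4)(1+\eps^2)+5\eps.
\end{align*}
By continuity and \eqref{eq:norm}, the same bound holds for $\|P'\|$. Together with \eqref{eq:normP}, it gives
\[
T_n\le\frac{(\mu+4)(1+\eps^2)+5\eps}{1-\eps^2}=\mu_n+4+o(1).\qedhere
\]
\end{proof}

\section{The Erd\H os--Lax inequality}\label{sec:lax}

For complex polynomials, the absence of zeros in the unit disc halves Bernstein's constant $n$. Over the quaternions the gain lies between two positive absolute constants.

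\begin{theorem}\label{teo:lax}
For every $n\ge2$, we have $n-1<E_n\le n-\frac18$.
\end{theorem}
\begin{proof}
Let $P=P_{r,p}$, with $r(z)=(1+z^2)/4$ and $p(z)=z^{n-2}b(z)$. By \eqref{eq:Nrp} and \eqref{eq:b}, $N_P=r^2(1+z^{2n-4})$. So $P$ has degree $n$, and its zeros lie on the unit sphere. On the unit circle $|r|^2=|b|\,|b^*|$, and hence
\[
M(F)^2\le2|F|^2=(|b|+|b^*|)^2=1.
\]
Thus $\|P\|\le1$. At $z=\ui$ we have $|p'|=n-1$, $(p')^*=0$ and $|r'|=\frac12$. By \eqref{eq:Mrp}, $\|P'\|\ge\Phi(n-1,\frac12)>n-1$. This proves the lower bound.

Now let $P=\sum_{\nu=0}^nx^\nu a_\nu$ be any polynomial of degree $n$ without zeros in $\B$, normalized by $\|P\|=1$. The zeros of $N_P$ have modulus at least one, so $|a_n|\le|a_0|$. If $x\in\cc_I$, the average of $P(\zeta x)$ over the $n$-th roots of unity $\zeta\in\cc_I$ is $a_0+x^na_n$. Every unit quaternion is an $n$-th power, so we obtain, as in the classical inequality of Visser (see \cite{RS}),
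\begin{equation}\label{eq:visser}
|a_0|+|a_n|\le1,\qquad\text{and then}\qquad|a_n|\le\tfrac12.
\end{equation}
Choose $I\in\s$ and $x_0\in\cc_I$ with $|x_0|=1$ and $|P'(x_0)|=\|P'\|$. Set
\[
u=x_0P'(x_0)/\|P'\|,\qquad \gamma_\nu=\langle x_0^{n-\nu}a_{n-\nu},u\rangle,
\]
so that $\|P'\|=\sum_{\nu=0}^{n-1}(n-\nu)\gamma_\nu$. The trigonometric polynomial
\[
\psi(\theta)=1-\big\langle e^{In\theta}P(x_0e^{-I\theta}),u\big\rangle
\]
is nonnegative, and its even part is $1-\sum_{\nu=0}^n\gamma_\nu\cos\nu\theta$. We integrate $\psi$ against the Fej\'er kernel
\[
n+2\sum_{\nu=1}^{n-1}(n-\nu)\cos\nu\theta=\frac{1-\cos n\theta}{1-\cos\theta}\ge\frac{1-\cos n\theta}2.
\]
Using \eqref{eq:visser}, we get
\[
n-\|P'\|\ge\tfrac12\big(1-\gamma_0+\tfrac12\gamma_n\big)\ge\tfrac12\big(1-|a_n|-\tfrac12|a_0|\big)\ge\tfrac14(1-|a_n|)\ge\tfrac18.\qedhere
\]
\end{proof}

\begin{remark}
Theorems \ref{teo:degrees}, \ref{teo:lower}, \ref{teo:turan} and \ref{teo:lax} also hold for octonionic polynomials. The identity $\langle a,Ib\rangle=\langle a\overline b,I\rangle$ is valid in the octonions, and hence so are Proposition \ref{pro:Mm} and Corollary \ref{cor:norm}(i). A quaternionic polynomial therefore keeps its norm and the moduli of its zeros when the variable becomes octonionic, so all our examples carry over. The opposite bounds use only the normal polynomial and computations on one slice at a time. They remain valid because the octonions form a Hermitian space over each $\cc_I$.
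\end{remark}

\section{The critical points}\label{sec:lucas}

For real $t$, the product $(t-y_1)\cdots(t-y_n)$ is a slice-regular polynomial in the quaternionic variables $y_1,\ldots,y_n$. Its derivative in $t$ is minus the sum of its $n$ Wirtinger derivatives in the sense of \cite{Wirtinger}. We estimate the same sum at a complex point, applying Corollary \ref{cor:norm} to one factor after another. Estimating the $n$ terms separately would lose a factor two in the result, so we estimate their pairwise products.

\begin{theorem}\label{teo:lucas}
For every $n\ge2$,
\[
\frac n{\log n+2}-1<R_n\le\frac{n+3}{\log n}+1.
\]
In particular, $n/R_n=\log n+O(1)$.
\end{theorem}
\begin{proof}
We begin with the upper bound. Let $P$ have degree $n$ and all its zeros in $\overline\B$. After multiplication on the right by a constant, $P=(x-y_1)\cdot\ldots\cdot(x-y_n)$. Its stem function is $F=w_1\cdots w_n$, where $w_\nu=z-y_\nu$. Write
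\[
\Delta_\nu:=N(w_\nu)=(z-\lambda_\nu)(z-\overline\lambda_\nu),\qquad \lambda_\nu=\RE(y_\nu)+\ui|\IM(y_\nu)|.
\]
Since $N_P=\prod_\nu\Delta_\nu$, we have $|y_\nu|=|\lambda_\nu|\le1$.

Assume that $P'$ has a zero on $\s_z$, with $t:=|z|>1$, and set $\rho=(t+1)/(t-1)$. The modulus of $x-y_\nu$ on $\s_z$ lies between $t-1$ and $t+1$. By \eqref{eq:Mm} and Corollary \ref{cor:norm}(iv),
\begin{equation}\label{eq:factor}
|\Delta_\nu|\ge(t-1)^2,\qquad M(w_\nu)\,M(w_\nu^{-1})\le\rho.
\end{equation}
Decompose $w_\nu^{-1}=s_\nu+v_\nu$, where
\[
s_\nu=\frac{z-\RE(y_\nu)}{\Delta_\nu}=\frac12\Big(\frac1{z-\lambda_\nu}+\frac1{z-\overline\lambda_\nu}\Big),\qquad v_\nu=\frac{\IM(y_\nu)}{\Delta_\nu}.
\]
Let $G_1=1$, $G_\nu=w_1\cdots w_{\nu-1}$ for $\nu>1$, and $V_\nu=G_\nu v_\nu G_\nu^{-1}$. The Leibniz rule gives
\[
F'F^{-1}=\sum_{\nu=1}^nG_\nu w_\nu^{-1}G_\nu^{-1}=S+V,\qquad S=\sum_{\nu=1}^ns_\nu\in\cc,\quad V=\sum_{\nu=1}^nV_\nu.
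\]
Since $\Sc(V)=0$, we have $N(S+V)=S^2-V^2$. This number vanishes by Corollary \ref{cor:norm}(i), and so
\begin{equation}\label{eq:critical}
S^2=\sum_{\nu,l=1}^n\Sc(V_\nu V_l).
\end{equation}

For $|\lambda|\le1$ we have $\RE\frac z{z-\lambda}\ge\frac t{t+1}$, and hence $|S|\ge n/(t+1)$. For $\nu\le l$, let $H=G_\nu^{-1}G_l$, which is the product of the $l-\nu$ factors $w_\nu,\ldots,w_{l-1}$. By Corollary \ref{cor:norm} and \eqref{eq:factor},
\[
|\Sc(V_lV_\nu)|=|\Sc(V_\nu V_l)|=|\Sc(v_\nu Hv_lH^{-1})|\le\frac{\rho^{\,l-\nu}}{(t-1)^4}.
\]
Moreover,
\[
\sum_{1\le\nu\le l\le n}\rho^{\,l-\nu}\le\frac{\rho^{n+1}}{(\rho-1)^2}=\frac{(t-1)^2}4\rho^{n+1}.
\]
From \eqref{eq:critical} we deduce
\[
\frac{n^2}{(t+1)^2}\le\frac{\rho^{n+1}}{2(t-1)^2},\qquad\text{that is,}\qquad 2n^2\le\rho^{n+3}.
\]
Since $\log\rho\le2/(t-1)$, it follows that $t-1\le(n+3)/\log n$.

We now prove the lower bound. Let $\ell=\lfloor n/(\log n+2)\rfloor$. It is enough to show that $R_n\ge\ell$. The polynomial $(x-1)^n$ gives $R_n\ge1$, so we can assume that $\ell\ge2$. Set $d=n-2\ell$, so that $d\ge\ell\log n$. Let $P$ be the polynomial of degree $n$ with stem function
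\[
F(z)=(z-j)^\ell(z-i)^d(z-j)^\ell.
\]
Since $N_P=(z^2+1)^n$, its zeros lie on $\s$. Write $D=(z-i)^d=A+Bi$, where $A$ and $B$ are real polynomials and $2A=(z+\ui)^d+(z-\ui)^d$. Then
\[
(z^2+1)F'(z)=(z-j)^\ell\,W\,(z-j)^\ell,
\]
where
\[
W=\ell(z+j)D+dD(z+i)+\ell D(z+j)=D(nz+di)+2\ell Aj.
\]
The first summand on the right is a complex combination of $1$ and $i$. Therefore
\[
N(W)=(z^2+1)^d(n^2z^2+d^2)+4\ell^2A^2.
\]
For $z=\ui t$, with $t>1$ and $\rho=(t+1)/(t-1)$, this becomes $N(W)=(1-t^2)^d\,\Psi(t)$, where
\[
\Psi(t)=\ell^2\big(\rho^{d/2}+\rho^{-d/2}\big)^2+d^2-n^2t^2.
\]
Since $\rho\ge e^{2/t}$, at $t=\ell$ we have $\rho^d\ge e^{2d/\ell}\ge n^2$, and so $\Psi(\ell)>0$. On the other hand, $\Psi(t)\to-\infty$ as $t\to\infty$. Hence $N_{P'}(\ui t)=0$ for some $t>\ell$. By Corollary \ref{cor:norm}(i), $P'$ has a zero of modulus $t$.
\end{proof}

\begin{example}
The choice $\ell=d=1$ in the last construction gives
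\[
P(x)=(x-j)\cdot(x-i)\cdot(x-j)=x^3-x^2(i+2j)-x-i.
\]
Here $N_{P'}(z)=9z^4+14z^2+1$, so $P'$ has a zero of modulus $\frac13(\sqrt5+\sqrt2)>1$. Thus $R_3>1$. On the other hand $R_2=1$, because the critical point of $(x-y_1)\cdot(x-y_2)$ is $\frac12(y_1+y_2)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Binosi} G.~Binosi, Almansi-type decomposition for slice regular functions of several quaternionic variables, \emph{Complex Anal. Oper. Theory} 18 (2024).

\bibitem{CoroianuGal} L.~Coroianu and S.~G.~Gal, On the inequalities of Tur\'an, Bernstein and Erd\H os--Lax in quaternionic setting, \emph{Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM} 115 (2021).

\bibitem{DGS} C.~Della Rocchetta, G.~Gentili and G.~Sarfatti, A Bloch--Landau theorem for slice regular functions, in \emph{Advances in Hypercomplex Analysis}, Springer INdAM Series 1, Springer, 2013; arXiv:1404.3117.

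\bibitem{GalSab} S.~G.~Gal and I.~Sabadini, On Bernstein and Erd\H os--Lax's inequalities for quaternionic polynomials, \emph{C. R. Math. Acad. Sci. Paris} 353 (2015), 5--9.

\bibitem{GalSabBook} S.~G.~Gal and I.~Sabadini, \emph{Quaternionic Approximation. With Application to Slice Regular Functions}, Frontiers in Mathematics, Birkh\"auser, 2019.

\bibitem{GSS} G.~Gentili, C.~Stoppato and D.~C.~Struppa, \emph{Regular Functions of a Quaternionic Variable}, 2nd ed., Springer Monographs in Mathematics, Springer, 2022.

\bibitem{GS} G.~Gentili and D.~C.~Struppa, A new theory of regular functions of a quaternionic variable, \emph{Adv. Math.} 216 (2007), 279--301.

\bibitem{GMP} R.~Ghiloni, V.~Moretti and A.~Perotti, Continuous slice functional calculus in quaternionic Hilbert spaces, \emph{Rev. Math. Phys.} 25 (2013), 1350006.

\bibitem{AIM} R.~Ghiloni and A.~Perotti, Slice regular functions on real alternative algebras, \emph{Adv. Math.} 226 (2011), 1662--1691.

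\bibitem{GaussLucas} R.~Ghiloni and A.~Perotti, The quaternionic Gauss--Lucas theorem, \emph{Ann. Mat. Pura Appl.} 197 (2018), 1679--1686.

\bibitem{Lax} P.~D.~Lax, Proof of a conjecture of P.~Erd\H os on the derivative of a polynomial, \emph{Bull. Amer. Math. Soc.} 50 (1944), 509--513.

\bibitem{PerottiBernstein} A.~Perotti, A four dimensional Bernstein theorem, arXiv preprint.

\bibitem{AlmansiH} A.~Perotti, Almansi theorem and mean value formula for quaternionic slice-regular functions, \emph{Adv. Appl. Clifford Algebr.} 30 (2020).

\bibitem{Wirtinger} A.~Perotti, Wirtinger operators for functions of several quaternionic variables, \emph{Complex Anal. Oper. Theory} 19:4 (2025).

\bibitem{RS} Q.~I.~Rahman and G.~Schmeisser, \emph{Analytic Theory of Polynomials}, Oxford University Press, 2002.

\bibitem{Turan} P.~Tur\'an, \"Uber die Ableitung von Polynomen, \emph{Compositio Math.} 7 (1939), 89--95.

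\bibitem{Xu} Z.~Xu, The Bernstein inequality for slice regular polynomials, \emph{Complex Anal. Oper. Theory} 13 (2019).

\end{thebibliography}

\end{document}
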